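\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}
\title[A short proof of Cho's theorem]{A short proof that a K\"{a}hler form can be deformed to a symplectic form of non-hard Lefschetz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.~Cho: on some simply connected compact K\"{a}hler threefold without odd cohomology, a path of symplectic forms joins the K\"{a}hler form to a form that violates the hard Lefschetz property. Our path is a line segment, written in terms of two Fubini--Study forms and the holomorphic two-form of a quartic surface. Its non-degeneracy is a sum of two squares, and the failure of the hard Lefschetz property is a difference of two squares. No symplectic reduction or equivariant cohomology is used.
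\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, and consider the maps
\[
H^k(M;\R)\longrightarrow H^{2n-k}(M;\R),\qquad x\longmapsto x\cup[\omega]^{n-k}\qquad (0\leq k\leq n).
\]
When $\omega$ is K\"{a}hler, all of them are bijective by the \textit{hard Lefschetz theorem}. Following \cite{Cho}, we call $\omega$ of \textit{hard Lefschetz type} when they are all bijective, and of \textit{non-hard Lefschetz type} when one of them is not. Two symplectic forms are \textit{deformation equivalent} when a path of symplectic forms joins them.

\begin{question}[{\cite[Question 1.1]{Cho}}]\label{question}
Can a manifold that carries a compact K\"{a}hler structure also carry a symplectic form of non-hard Lefschetz type?
\end{question}

The classical examples do not decide this, because in them the topology of the manifold already excludes a K\"{a}hler structure. This is the case for the non-toral symplectic nilmanifolds of Benson and Gordon \cite{BG} and for the manifolds of Gompf \cite[Theorem 7.1]{Gom}. Cho answered Question \ref{question} with the following theorem, which we reprove here.

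\begin{theorem}[{Cho \cite[Theorem 1.3]{Cho}}]\label{theorem : main}
There are a compact K\"{a}hler manifold $(X,\omega,J)$ of complex dimension three and a symplectic form $\sigma$ on $X$ with the following properties:
\begin{enumerate}
\item $\pi_1(X)$ is trivial,
\item the odd-degree cohomology of $X$ vanishes, with integer or real coefficients,
\item $\sigma$ is of non-hard Lefschetz type, and
\item $\sigma$ and $\omega$ are deformation equivalent.
\end{enumerate}
\end{theorem}

Cho draws three consequences. Firstly, a symplectic deformation can destroy the hard Lefschetz property. Secondly, the class $[\sigma]$ lies in the symplectic cone of $X$ but not in its K\"{a}hler cone. Thirdly, by the theorem of Mathieu \cite{Ma} and Yan \cite{Yan}, the dimension of the symplectic harmonic cohomology changes along a path from $\omega$ to $\sigma$. This gives a simply connected answer to a question of Khesin and McDuff.

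To our knowledge, the proof in \cite{Cho} is the only one in the literature. It produces $X$ by symplectic cutting, and obtains the K\"{a}hler form from K\"{a}hler reduction and the equivariant coisotropic embedding theorem. It then detects the failure of the hard Lefschetz property by a general criterion for Hamiltonian circle actions, proved with the McDuff--Tolman basis of equivariant cohomology and the localization formula.

We replace all of these steps by one formula. Let $N\subset\CP^3$ be the Fermat quartic, and let $X\subset N\times\CP^4$ be the cone over $N$ blown up at its vertex. Let $\alpha$ and $\beta$ be the pull-backs to $X$ of the Fubini--Study forms of $\CP^3$ and $\CP^4$, and let $\eta$ be the real part of a suitably scaled holomorphic two-form on $N$. Put
\begin{equation}\label{equation : path}
\sigma_t=2\beta+(1-2t)\alpha+t\eta .
\end{equation}
The form $\sigma_0=\alpha+2\beta$ is K\"{a}hler, being induced from $\CP^3\times\CP^4$. The theorem therefore comes down to the following statement.

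\begin{proposition}\label{proposition : main}
The form $\sigma_t$ is symplectic for every $t\in\R$, and
\[
[\sigma_1]\cup[2\beta-\alpha-\eta]=0\quad\text{in } H^4(X;\R).
\]
\end{proposition}

The manifold $X$ is Cho's, and so is the idea of using the pencil $\eta+s\alpha$ of symplectic forms on $N$ with $[\eta]^2=[\alpha]^2$. Related sphere bundles were studied earlier by Karshon \cite{Ka} and Lin \cite{Lin1,Lin2}. In particular, Lin analyzed their Lefschetz maps with the Leray--Hirsch theorem, in order to choose forms for which the hard Lefschetz property holds. The chain rule computation in Lemma \ref{lemma : X} is the one underlying the Calabi ansatz (see \cite{HS}). Our contribution is to realize Cho's example by the segment \eqref{equation : path}. This makes the K\"{a}hler form, the deformation and the kernel of the Lefschetz map explicit at the same time. We use no result of these papers, and we do not reprove Cho's general criterion.

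Section 2 gives the construction and proves Proposition \ref{proposition : main}. Section 3 deduces Theorem \ref{theorem : main} and ends with two examples.

\section{Construction}

We write $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. The Fubini--Study form of a projective space is then $dd^c\log|z|^2$, where $z$ is any local holomorphic choice of homogeneous coordinates, and its integral over a line is $1$.

The surface
\[
N=\{[z]\in\CP^3 \mid z_0^4+z_1^4+z_2^4+z_3^4=0\}
\]
is connected and simply connected by the Lefschetz hyperplane theorem. By the adjunction formula it has a nowhere vanishing holomorphic two-form $\rho$ (see \cite[Chapter 1]{GH} for both results). Let $\alpha$ be the restriction of the Fubini--Study form to $N$, and let $\eta=\rho+\bar\rho$, a closed real two-form. Since $N$ is a complex surface, comparing types gives $\alpha\wedge\eta=0$ and $\eta^2=2\rho\wedge\bar\rho$. The latter is a positive volume form, so we can rescale $\rho$ to make $\int_N\eta^2=\int_N\alpha^2$. Thus
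\begin{equation}\label{equation : N}
\alpha\wedge\eta=0,\qquad \alpha^2>0,\qquad \eta^2>0,\qquad [\eta]^2=[\alpha]^2 .
\end{equation}

Write points of $\CP^4$ as $[v:w]$ with $v\in\C^4$ and $w\in\C$, and set
\[
X=\{([z],[v:w])\in N\times\CP^4 \mid v\in\C z\}.
\]
This is the projectivization of the subbundle $\mathcal{O}_N(-1)\oplus\underline{\C}$ of $N\times\C^5$. Hence $X$ is a compact complex submanifold of $\CP^3\times\CP^4$ of dimension three, and the projection $\pi:X\to N$ is a $\CP^1$-bundle whose fibers are lines in $\CP^4$. We keep the names $\alpha$ and $\eta$ for their pull-backs by $\pi$. Let $\beta$ be the pull-back of the Fubini--Study form of $\CP^4$, and define
\[
h=\frac{|v|^2}{|v|^2+|w|^2}:X\longrightarrow[0,1],\qquad \nu=\beta-h\alpha .
\]
On each fiber of $\pi$, the form $\nu$ agrees with $\beta$ and so is an area form.

\begin{lemma}\label{lemma : X}
We have $[\beta]\cup[\beta-\alpha]=0$ in $H^4(X;\R)$, and $\nu\wedge\nu=0$ at every point of $X$.
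\end{lemma}

\begin{proof}
The open sets $U=\{w\neq0\}$ and $V=\{v\neq0\}$ cover $X$, and $[z]=[v]$ on $V$. Therefore
\[
\beta=-dd^c\log(1-h)\ \text{ on } U,\qquad \beta-\alpha=-dd^c\log h\ \text{ on } V .
\]
So $[\beta]$ lifts to $H^2(X,U;\R)$ and $[\beta-\alpha]$ lifts to $H^2(X,V;\R)$. Their product lifts to $H^4(X,U\cup V;\R)=0$, which proves the first claim.

On the dense set $U\cap V$, put $u=\log|v/w|^2$. Then $\alpha=dd^cu$ and $h=e^u/(1+e^u)$, and the chain rule gives
\[
\beta=dd^c\log(1+e^u)=d(h\,d^cu)=h\alpha+dh\wedge d^cu .
\]
Hence $\nu=dh\wedge d^cu$ has square zero on $U\cap V$, and on all of $X$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition : main}]
The form $\sigma_t$ is closed by \eqref{equation : path}. Write it as
\[
\sigma_t=2\nu+\kappa_t,\qquad \kappa_t=(2h+1-2t)\alpha+t\eta .
\]
At each point, $\kappa_t$ is pulled back from a tangent space of $N$, so $\kappa_t^3=0$. Since $\nu^2=0$ and $\alpha\wedge\eta=0$, we obtain
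\begin{equation}\label{equation : cube}
\sigma_t^3=6\,\nu\wedge\kappa_t^2=6\,\nu\wedge\big((2h+1-2t)^2\,\alpha^2+t^2\,\eta^2\big).
\end{equation}
The coefficients $(2h+1-2t)^2$ and $t^2$ never vanish together, because $h\geq0$. By \eqref{equation : N}, the last factor in \eqref{equation : cube} is therefore, at each point, the pull-back of a positive volume element of $N$. As $\nu$ is an area form on the fibers, $\sigma_t^3$ vanishes nowhere.

Finally, $\sigma_1=2\beta-\alpha+\eta$, so Lemma \ref{lemma : X} and \eqref{equation : N} give
\begin{align*}
[\sigma_1]\cup[2\beta-\alpha-\eta]&=[2\beta-\alpha]^2-[\eta]^2\\
&=4\,[\beta]\cup[\beta-\alpha]+[\alpha]^2-[\eta]^2=0 .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{theorem : main} and Examples}

\begin{proof}[Proof of Theorem \ref{theorem : main}]
Give $X$ its complex structure $J$, and take $\omega=\sigma_0$ and $\sigma=\sigma_1$. The form $\omega=\alpha+2\beta$ is K\"{a}hler, since it is the restriction of a product K\"{a}hler form on $\CP^3\times\CP^4$ to a complex submanifold.

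The base and the fiber of $\pi$ are simply connected, which gives (1). By simple connectivity and Poincar\'{e} duality, $N$ has no odd cohomology over $\Z$ or $\R$. The segment $H^k(N)\to H^k(X)\to H^{k-2}(N)$ of the Gysin sequence then gives (2).

The class $[2\beta-\alpha-\eta]$ is non-zero, as its integral over a fiber is $2$. By Proposition \ref{proposition : main}, it lies in the kernel of $\cup[\sigma]:H^2(X;\R)\to H^4(X;\R)$, which gives (3). By the same proposition, $\{\sigma_t\}_{0\leq t\leq1}$ is a path of symplectic forms from $\omega$ to $\sigma$, which gives (4).
\end{proof}

The same computations give two further examples.

\begin{example}[a circle of forms of non-hard Lefschetz type]
For $(\lambda,\mu)\in\R^2$, consider $\sigma_{\lambda,\mu}=(2\beta-\alpha)+\lambda\alpha+\mu\eta$. As in \eqref{equation : cube},
\[
\sigma_{\lambda,\mu}^3=6\,\nu\wedge\big((2h-1+\lambda)^2\alpha^2+\mu^2\eta^2\big),
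\]
so $\sigma_{\lambda,\mu}$ is symplectic exactly when $(\lambda,\mu)$ lies outside the slit $[-1,1]\times\{0\}$. The complement of the slit is path connected, so all these symplectic forms are deformation equivalent to $\omega=\sigma_{2,0}$. Moreover,
\[
[\sigma_{\lambda,\mu}]\cup[\sigma_{-\lambda,-\mu}]=(1-\lambda^2-\mu^2)[\alpha]^2 .
\]
Hence every point of the unit circle other than $(\pm1,0)$ gives a symplectic form of non-hard Lefschetz type.
\end{example}

\begin{example}[higher dimensions]
Let $m\geq1$, and let $\gamma$ be the Fubini--Study form of $\CP^m$. The manifold $X\times\CP^m$ has complex dimension $n=m+3$ and satisfies (1) and (2). The forms $\sigma_t+\gamma$ on it are symplectic, and $\sigma_0+\gamma$ is K\"{a}hler. The non-zero class $x=[2\beta-\alpha-\eta]$ satisfies
\[
x\cup[\sigma_1+\gamma]^{n-2}=x\cup[\gamma]^{m+1}=0 .
\]
Thus Theorem \ref{theorem : main} holds in every complex dimension $n\geq3$.
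\end{example}

\begin{thebibliography}{Lin2}

\bibitem[BG]{BG} C. Benson and C. S. Gordon, \textit{K\"{a}hler and symplectic structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.

\bibitem[Cho]{Cho} Y. Cho, \textit{Hard Lefschetz property of symplectic structures on compact K\"{a}hler manifolds}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8223--8248; arXiv:1403.1418.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \textit{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem[Gom]{Gom} R. E. Gompf, \textit{A new construction of symplectic manifolds}, Ann. of Math. (2) \textbf{142} (1995), 527--595.

\bibitem[HS]{HS} A. D. Hwang and M. A. Singer, \textit{A momentum construction for circle-invariant K\"{a}hler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

\bibitem[Ka]{Ka} Y. Karshon, \textit{Example of a non-log-concave Duistermaat--Heckman measure}, Math. Res. Lett. \textbf{3} (1996), 537--540.

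\bibitem[Lin1]{Lin1} Y. Lin, \textit{Examples of non-K\"{a}hler Hamiltonian circle manifolds with the strong Lefschetz property}, Adv. Math. \textbf{208} (2007), 699--709; arXiv:math/0408345.

\bibitem[Lin2]{Lin2} Y. Lin, \textit{The log-concavity conjecture for the Duistermaat--Heckman measure revisited}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn027; arXiv:math/0703297.

\bibitem[Ma]{Ma} O. Mathieu, \textit{Harmonic cohomology classes of symplectic manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem[Yan]{Yan} D. Yan, \textit{Hodge structure on symplectic manifolds}, Adv. Math. \textbf{120} (1996), 143--154.

\end{thebibliography}

\end{document}
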